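\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\cinfty}{\mathscr{C}^\infty}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Complex structures of corank one]{Global solvability of complex involutive structures of corank one without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Global solvability is studied for structures defined by complex, non-singular, integrable $1$-forms, with no assumption of symmetry or closedness. We characterize solvability of an arbitrary smooth planar vector field near a closed orbit, the trapped case that H\"ormander's theory leaves out. On closed surfaces, we characterize global solvability for all smooth structures satisfying condition (P) and for all real-analytic structures. The analytic criterion holds in every dimension when the fibers of the first integrals have isolated singularities: each point where a first integral fails to be open must be cut out by a global solution.
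\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a compact, connected, orientable manifold of dimension $n+1$, and let $\VV\subset\C T\Omega$ be an involutive subbundle of corank one. Locally, $\VV$ is the annihilator of a nowhere vanishing \emph{complex} $1$-form $\zeta$ with $\zeta\wedge\dd\zeta=0$. The first operator of the associated complex \cite{BCH} is
\[
\dd'u=\dd u|_{\VV},\qquad u\in\cinfty(\Omega),
\]
and we call $\VV$ \emph{globally solvable} if $\dd'$ has closed range. For $n=1$ this is the only operator of the complex, and it is locally a complex vector field $L$. A \emph{solution} is a smooth function with $\dd'u=0$, and a \emph{first integral} is a local solution whose differential does not vanish. A point is \emph{elliptic} if $\zeta\wedge\bar\zeta\neq0$ there. We write $\Sigma$ for the set of non-elliptic points, and call $\VV$ \emph{real} if $\Sigma=\Omega$.

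Most known characterizations of global solvability require a circle action. This is so for tube structures \cite{Tr,CH,Ho,HZ} and for the vector fields $\del_t+c(x)\del_x$ on the torus \cite{BP,BCP,BD1}. Recently, Ara\'ujo, Dattori da Silva, de Lessa Victor and Novelli \cite{ADLN} dispensed with the symmetry when $\zeta$ is real and closed, and found that the answer depends only on the arithmetic of the periods. Here we allow $\zeta$ to be complex, and assume neither symmetry nor closedness.

We begin with surfaces. The \emph{orbits} of $\VV$ are the Sussmann orbits of the real parts of its sections, and a \emph{closed orbit} is a compact one-dimensional one. The Nirenberg--Treves \emph{condition} (P) requires that, for every local generator $L$, the function $\det(\Re L,\Im L)$ does not change sign along the integral curves of $\Re L$. H\"ormander's semi-global existence theorem \cite[\S26.11]{Hor} assumes (P) and a non-trapping hypothesis, and the latter fails at every closed orbit.

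Near a closed orbit $\Gamma$ there are coordinates $(x,t)\in(-\varepsilon,\varepsilon)\times\R/\Z$ in which $\Gamma=\{x=0\}$ and $\VV$ is spanned by
\begin{equation}\label{eq:L}
L=\del_t+c(x,t)\del_x,\qquad c(0,t)=0,\qquad b=\Im c .
\end{equation}
Let $\hat Z=\sum_{j\ge1}z_j(t)x^j$, $t\in\R$, be the formal series with $L\hat Z=0$ and $\hat Z(x,0)=x$. The \emph{formal holonomy} of $\Gamma$ is $h(x)=\hat Z(x,1)$.

\begin{Def}\label{def:orders}
Let $\ell\in[1,\infty]$ be the order of the series $h(x)-x$, and let $m\in[1,\infty]$ be the least order of vanishing of $b$ along $\Gamma$. The orbit is \emph{flat} if $\ell=m=\infty$. We say that $L$ is \emph{solvable at} $\Gamma$ if, for all smooth $f$ in a subspace of finite codimension, $Lu=f$ has a smooth solution in some neighborhood of $\Gamma$.
\end{Def}

Both orders are invariants. Indeed, $m$ is the order of $L\wedge\bar L$, and a change of coordinates replaces $h$ by a conjugate of $h^{\pm1}$.

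\begin{Thm}\label{thm:orbit}
A smooth vector field \eqref{eq:L} is solvable at $\Gamma$ if and only if it satisfies {\rm(P)} near $\Gamma$ and one of the following holds:
\begin{enumerate}
\item $m$ is finite and $2\le m<2\ell-1$;
\item $\VV$ is real near $\Gamma$ and $\ell$ is finite.
\end{enumerate}
\end{Thm}

The inequality in (1) was discovered by Bergamasco, Cordaro and Petronilho \cite{BCP} for $c=c(x)$, with the order of $\Re c$ in place of $\ell$; see also \cite{DS}. Coefficients depending on $t$ were studied in \cite{Me,CG,BM,BD2}, under non-degeneracy assumptions such as ellipticity off $\Gamma$. Theorem~\ref{thm:orbit} makes no such assumption. Its proof, in Section~\ref{sec:orbit}, rests on a first integral with values in a cylinder, built from the Fatou coordinate of $h$. It also produces a priori estimates at orbits where $L$ is not solvable. These lead, in Section~\ref{sec:P}, to the global result.

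\begin{Thm}\label{thm:P}
Let $n=1$ and let $\VV$ be smooth and satisfy {\rm(P)}.
\begin{enumerate}
\item If $\VV$ is real and has no closed orbit, it is globally solvable if and only if its rotation number is not Liouville.
\item If all orbits are closed, $\VV$ is globally solvable.
\item In every other case, $\VV$ is globally solvable if and only if it has no flat closed orbit.
\end{enumerate}
\end{Thm}

Items (1) and (2) are known \cite{AK,ADLN}, and are listed to make the classification complete. By (3), every non-real analytic structure satisfying (P) is globally solvable, whatever its closed orbits are.

In the real-analytic category we can remove (P) and pass to higher dimensions. For $n\ge2$ we assume that the fibers have isolated singularities:
\begin{equation}\label{eq:I}\tag{I}
\text{each fiber of an analytic first integral meets $\Sigma$ in a discrete set.}
\end{equation}
This holds, for instance, if the first integrals have only folds and cusps. Let $E$ be the set of points, not lying on a closed orbit, at which an analytic first integral $Z$ is \emph{not open}. Thus $p\in E$ means that $Z(p)$ is not interior to the image of some neighborhood of $p$. On a non-real analytic surface, $E=\emptyset$ is condition (P).

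\begin{Thm}\label{thm:analytic}
Let $\VV$ be real-analytic and not real. If $n\ge2$, assume \eqref{eq:I}. The following are equivalent:
\begin{enumerate}
\item $\VV$ is globally solvable.
\item For every $p\in E$ there is a solution $H_p\in\cinfty(\Omega)$ such that
\begin{equation}\label{eq:C}\tag{C}
H_p^{-1}(0)=\{p\},\qquad \dd H_p(p)\ne0 .
\end{equation}
\end{enumerate}
If $E\neq\emptyset$, and either $n\ge2$ or there is no closed orbit, they are also equivalent to:
\begin{enumerate}
\item[(3)] There are an open Riemann surface $S$ and a map $\pi:\Omega\to S$, locally a holomorphic function of a first integral, with $\pi^{-1}(\pi(p))=\{p\}$ and $\dd\pi(p)\neq0$ for all $p\in E$.
\end{enumerate}
\end{Thm}

Theorems~\ref{thm:P} and~\ref{thm:analytic} together settle the problem for every analytic structure on a closed orientable surface. Small divisors occur there only in the real case. For tube structures, (C) takes the place of the connectedness of sublevel sets in \cite{CH,Ho}. The equivalence with (3) is analogous to the link between closed range and embeddability for strictly pseudoconvex CR three-manifolds \cite{Ko}.

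Section~\ref{sec:local} contains the local estimates, obtained by applying Cauchy's formula along piecewise analytic sections of a first integral. In Section~\ref{sec:surface} we show that, under (C), the global solutions define a compact Riemann surface bounded by $E$. A Cauchy integral on it then serves as a projection onto $\ker\dd'$. Cauchy operators built from first integrals are a familiar tool for planar vector fields \cite{BCH,CDM}, and the interior of our surface is obtained by a construction of Royden \cite{Ro}.

We do not treat non-analytic structures that violate (P). For $n\ge2$, we do not treat non-isolated singularities or the higher levels of the complex.

\section{Preliminaries}

We write $\|\cdot\|_k$ for $C^k$ norms. A quantity depending on $u$ is \emph{controlled} if it is at most
\[
C\big(\|\dd'u\|_r+\|u\|_0\big),
\]
with $C$ and $r$ independent of $u$. In local statements these two norms are taken on a fixed larger neighborhood. The constants may depend on all other indices in the statement.

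\begin{Lem}\label{lem:FA}
\begin{enumerate}
\item If $\VV$ is globally solvable and $\dd'u_j\to0$, there are solutions $H_j$ with $u_j-H_j\to0$ in $\cinfty(\Omega)$.
\item If, for every $k$, the $C^k$ distance from $u$ to $\ker\dd'$ is controlled, then $\VV$ is globally solvable.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) is the Open Mapping Theorem. For (2), let $|\cdot|_k$ be the quotient seminorms on the Fr\'echet--Schwartz space $\cinfty(\Omega)/\ker\dd'$. The hypothesis gives $|u|_k\le C(\|\dd'u\|_r+|u|_0)$. A sequence with $|u_j|_0=1$ and $\dd'u_j\to0$ would be bounded in the quotient. A subsequence would then converge, necessarily to zero, which is absurd. Hence the term $|u|_0$ can be dropped, after increasing $r$.
\end{proof}

We use the following known results.

\begin{Thm}\label{thm:known}
Let $L$ be a nowhere vanishing smooth vector field on a surface.
\begin{enumerate}
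\item If $L$ is solvable at a closed orbit, then {\rm(P)} holds near it.
\item If {\rm(P)} holds, then the support of a smooth solution of $Lu+au=0$, with $a$ smooth, is a union of orbits.
\item Suppose {\rm(P)} holds and $K$ is a compact set containing no orbit. Then $Lu=f$ has a smooth solution near $K$ for every smooth $f$. For each $k$ there are $r,C$ with $\|u\|_k\le C\|Lu\|_r$ for all smooth $u$ supported in $K$.
\end{enumerate}
\end{Thm}

Item (1) is \cite[Corollary~26.4.8]{Hor}. Item (2) follows from local solvability and integrability under (P), and from propagation of supports in locally integrable structures \cite[Chapters~III, IV]{BCH}. Item (3) is \cite[Theorem~26.11.2]{Hor}, applied to $L$ and to its transpose. The non-trapping hypothesis holds because a trapped characteristic curve would accumulate on a one-dimensional orbit in $K$. The finite-dimensional obstruction spaces vanish by (2).

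We also use the Baouendi--Treves theorem \cite{BT}: if $Z$ is a first integral near $p$, there is a neighborhood of $p$ on which every global solution is a uniform limit of polynomials in $Z$.

\section{The geometry of a closed orbit}\label{sec:orbit}

Throughout this section $L$ is given by \eqref{eq:L}, and $\lambda=-\int_0^1c_x(0,t)\,\dd t$, so that $h'(0)=e^\lambda$. A function on $\{x>0\}$ is \emph{moderate} if each of its derivatives is $O(x^{-N})$ for some $N$. It is \emph{flat} if each of its derivatives is $O(x^N)$ for all $N$.

\subsection{Taylor series along the orbit}

\begin{Lem}\label{lem:formal}
Let $L$ act on $\cinfty(\R/\Z)[[x]]$.
\begin{enumerate}
\item If $\lambda$ is real and $\ell<\infty$, the kernel consists of the constants and the cokernel has finite dimension.
\item If the kernel contains a non-constant series, then the cokernel has infinite dimension and $h$ has finite order.
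\end{enumerate}
\end{Lem}

\begin{proof}
Ignoring periodicity, the solutions of $L\hat u=\hat f$ are $\hat u_0+g(\hat Z)$, where $\hat u_0(x,0)=0$ and $g\in\C[[x]]$. Periodicity means $g\circ h-g=-\hat u_0(\cdot,1)$, and the right side is arbitrary. So the kernel and cokernel are those of $g\mapsto g\circ h-g$.

In case (1), this operator sends $x^j$, $j\ge1$, to a series of order exactly $j+\ell-1$. In case (2), there is $g\ne0$ with $g(0)=0$ and $g\circ h=g$, and all powers of $g$ lie in the kernel. The kernels on $\C[[x]]/x^j$ thus have unbounded dimension, and so do the cokernels. Finally, $h$ is a rotation of finite order in a formal coordinate in which $g$ is a monomial.
\end{proof}

\begin{Lem}\label{lem:jets}
Let $B'\subset B$ be compact, smoothly bounded neighborhoods of finitely many closed orbits. Suppose that
\[
\|u\|_{k,B'}\le C(\|\dd'u\|_{r,B}+\|u\|_{0,B})
\]
for all smooth $u$ vanishing near these orbits. Then this holds for all smooth $u$, with larger $r$ and $C$.
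\end{Lem}

\begin{proof}
By density, the estimate holds when $u$ vanishes on the orbits to a high order $N$. Suppose only that $\del_x^ju$, $j\le N$, vanish at one point of each orbit. The functions $\del_x^ju(0,\cdot)$ solve a triangular system of ordinary differential equations whose data are derivatives of $Lu$. They are therefore bounded in terms of $Lu$, and subtracting a cut-off Taylor polynomial gives the estimate. It thus holds on a subspace of finite codimension.

Now complete $\cinfty(B)$ for the sum of the three norms. On this Banach space, $u\mapsto(\dd'u,u)\in C^r\times C^0$ is injective and bounded below on a closed subspace of finite codimension. Hence it is bounded below.
\end{proof}

\subsection{A first integral with values in a cylinder}

In this subsection and the next we assume (P) near $\Gamma$ and $m<\infty$. We work on the side $x>0$; the other side is the same.

Write $b=b_m(t)x^m+O(x^{m+1})$. We may assume $b_m\ne0$ on $J=[-\delta,\delta]$, so that the \emph{zone} $\{0<x<\varepsilon,\ t\in J\}$ is elliptic. Every integral curve of $\Re L$ close to $\Gamma$ crosses the zone, so $b$ does not change sign on this side. If $m=1$, it follows that $\Im\lambda\ne0$.

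If $m\ge2$, then $\lambda$ is real, $z_1>0$, and $\hat Z$ agrees modulo $x^m$ with the real series attached to $\Re L$. Moreover $y=\Im z_m$ solves
\[
y'+m\,c_x(0,t)\,y=-b_mz_1,\qquad y(0)=0,
\]
so $y(1)\ne0$. Hence $\ell\le m$, and the leading coefficient of $h-x$ is real exactly when $\ell<m$. We distinguish three types:
\[
\text{I: } 2\le m<2\ell-1;\qquad
\text{II: } m=1\text{ or }m=2\ell-1;\qquad
\text{III: } m>2\ell-1 .
\]

\begin{Prop}\label{prop:W}
There are an open collar $U\subset\{x>0\}$ of $\Gamma$ and a first integral $W:U\to\C/\Z$ with the following properties.
\begin{enumerate}
\item $W_x$ and $1/W_x$ are moderate.
\item If $q\in U$ is elliptic, then $W^{-1}(W(q))=\{q\}$.
\item As $x\to0$, we have $\Im W\asymp x^{m+1-2\ell}$ in type {\rm I} and $\Im W\asymp\log(1/x)$ in type {\rm II}. In type {\rm III}, $\Im W$ is bounded and $W_x=O(x^{-\ell})$.
\item For each compact $K\subset U$, some connected neighborhood of the end $\Im W=+\infty$ is at positive distance from $W(K)$ and contains $W(q)$ for all $q$ close to $\Gamma$.
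\end{enumerate}
\end{Prop}

\begin{proof}
\emph{An approximate solution.} Let $Z_0$ be a smooth function on $(-\varepsilon,\varepsilon)\times\R$ with Taylor series $\hat Z$. Cutting off $LZ_0$ closer and closer to $x=0$ makes it arbitrarily small in $\cinfty$. Apply Theorem~\ref{thm:known}(3) on a rectangle, together with the Open Mapping Theorem. We obtain a first integral $Z$ near $\{0\}\times[-1,2]$, which we normalize by $Z(0,t)=0$ and $Z_x(0,0)=1$. As Taylor series, $Z(x,t+1)=\tilde h(Z(x,t))$, where $\tilde h$ is conjugate to $h$ by a series tangent to the identity.

If $m\ge2$, take the formal Fatou (or logarithmic Koenigs) coordinate
\[
\hat A=a\log z+\sum_{j\ge1-\ell}a_jz^j,\qquad
\hat A\circ\tilde h=\hat A+1,\qquad \hat A'=\alpha z^{-\ell}+\cdots .
\]
Here $\alpha\neq0$, and $\alpha$ is real exactly when $\ell<m$. By the Borel--Ritt theorem, $\hat A$ is the asymptotic expansion of a function $A$ holomorphic in a sector around the positive axis. If $m=1$, put $\alpha=1/\lambda$ and $A=\alpha\log z$, with a continuous branch of $\log Z$. The difference
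\[
A(Z(x,t+1))-1-A(Z(x,t)),\qquad t\in J,
\]
is flat if $m\ge2$. It is smooth and $O(x)$ if $m=1$.

Interpolating between these two branches with a cutoff in $t\in J$, we get $W_0$ with $W_0(x,t+1)=W_0(x,t)+1$ and
\begin{equation}\label{eq:W0}
\del_xW_0=\alpha x^{-\nu}(\rho(t)+O(x)),\qquad \rho>0,\quad\nu=\min(\ell,m).
\end{equation}
We have $LW_0=0$ outside the zone. In the zone, $\bar LW_0=LW_0-2ib\,\del_xW_0$ has size $x^{m-\nu}$. Therefore
\[
LW_0+\mu L\overline{W_0}=0,
\]
where $\mu$ is supported in the zone. It is flat if $m\ge2$, and smooth and $O(x)$ if $m=1$. In particular $|\mu|<1$ near $\Gamma$. So the Jacobian of $W_0$ does not change sign, and it is non-zero at elliptic points.

\emph{Injectivity.} On the universal cover write $W_0/\alpha=\xi+i\psi$. By \eqref{eq:W0}, $(\xi,t)$ are coordinates and $\xi\to-\infty$ at $\Gamma$. For large $R$, the half-plane $\{\xi<-R+t\Re(1/\alpha)\}$ covers a collar $U$. It meets each line $\xi=\text{const}$ in an interval. On this interval $\psi$ is monotone, with non-zero derivative at elliptic points. Thus $W_0$ satisfies (2).

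\emph{Growth.} If $m=1$ or $\ell=m$, then $\alpha$ is not real and \eqref{eq:W0} gives (3) for $\pm W_0$. Otherwise $\ell<m$, and one turn along $\Re L$ changes $x$ by an amount comparable to $x^\ell$. Also
\[
(\Re L)\Im W_0=-b\Re\del_xW_0+\Im LW_0
\]
has constant sign, and its integral over one turn is comparable to $x^{m-\ell}$. So $\Im W_0$ varies like $\int x^{m-2\ell}\dd x$, which gives (3) for $\pm W_0$.

In type III, choose the sign so that $\Im W_0$ increases towards $\Gamma$ along $\Re L$. At a fixed $t$ it is bounded and has an expansion in powers of $x$ and $\log x$. Hence it tends to a single limit at $\Gamma$, and it is strictly below that limit on $U$. This gives (4), which is obvious in the other types.

\emph{Correction.} Cut off $\mu$ to a thin collar, push it forward by $W_0$ using (2), and extend it by zero to $\C/\Z$. By \eqref{eq:W0} and the decay of $\mu$, the result $\tilde\mu$ is smooth, has bounded derivatives, and is as small as we wish in the Sobolev algebra $H^2$. The Beurling transform is an isometry of $H^2$. A Neumann series therefore solves $\bar\del v=\tilde\mu(1+\del v)$ with $\nabla v$ small in $H^2$, and hence uniformly small. The higher derivatives of $v$ are bounded by elliptic regularity.

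Thus $\Psi=\mathrm{id}+v$ is a bi-Lipschitz diffeomorphism of the cylinder, and $W=\Psi\circ W_0$ is a solution on a thinner collar. It inherits (1)--(4).
\end{proof}

\subsection{Estimates}

The vector field $X=W_x^{-1}\del_x$ commutes with $L$, because $(X,L)$ is dual to the closed coframe $(\dd W,\dd t)$. Put $w=e^{2\pi iW}$ and $\kappa(s)=(e^{2\pi is}-1)^{-1}$. For elliptic $q\in U$, define
\[
\CC F(q)=\pm\int_UF\,\kappa(W-W(q))\,\dd t\wedge\dd W .
\]
By Proposition~\ref{prop:W}(2) and Stokes' theorem, the sign can be fixed so that $\CC(Lg)=g$ at elliptic points for all $g\in\cinfty_c(U)$.

For $F$ vanishing outside a fixed smaller collar, there is $N_0$ such that
\begin{equation}\label{eq:cauchy}
|\CC F(q)|\le C\sup x^{-N_0}(|F|+|F_x|),
\end{equation}
uniformly in $q$. To see this, fix $t\neq t(q)$ and use a partition of unity in $x$ by intervals of length about $x^N$. For large $N$, each interval is mapped onto a short, nearly straight arc. On it, the kernel is a bounded function plus at most one term $(2\pi i(W-W(q)))^{-1}$. One integration by parts turns that term into an integrable logarithm. All losses, including the number of intervals, are powers of $1/x$.

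\begin{Prop}\label{prop:estimate}
There is a neighborhood of $\Gamma$ on which $\|u\|_k$ is controlled, for every $k$ and every smooth $u$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:jets} we may assume that $u$ vanishes near $\Gamma$. By Taylor's formula, each derivative of $f=Lu$ is then $O(x^N)$ with a controlled constant. Since $W_x^{\pm1}$ are moderate, it suffices to prove
\begin{equation}\label{eq:decay}
X^ju=O(x^N)\quad\text{for all }j,N,\text{ with controlled constants.}
\end{equation}
It is enough to prove such bounds at elliptic points. Indeed, the integral curve of $\Re L$ from any other point reaches the closure of the elliptic set within one turn. Until then $b=0$, so $X^ju$ changes only by an integral of $X^jf$.

Let $\chi$ be a cutoff equal to $1$ near $\Gamma$. At elliptic points $q$ close to $\Gamma$,
\begin{equation}\label{eq:rep}
X^ju(q)=\CC\big(X^j(\chi f)\big)(q)+\CC\big(X^j(uL\chi)\big)(q).
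\end{equation}
In the last term we move $X^j$ onto the kernel, which is regular there by Proposition~\ref{prop:W}(4). With \eqref{eq:cauchy}, this proves \eqref{eq:decay} for $N=0$.

\emph{Type I.} Split $X^j(\chi f)$ by a cutoff at a large fixed multiple of $x(q)$. The part near $\Gamma$ contributes $O(x(q)^N)$, by \eqref{eq:cauchy}. On the support of the other part, and on $\supp L\chi$, the difference $\Im W(q)-\Im W$ is at least a multiple of $x(q)^{m+1-2\ell}$. There the kernel and its derivatives are exponentially small.

\emph{Type II.} Here $|w|$ lies between two positive powers of $x$. Apply the case $N=0$ to $w^{-s}u$ with $s$ large, and use $Xw=2\pi iw$.

\emph{Type III.} Follow $\pm\Re L$ from $q$ towards $\Gamma$. Along this curve,
\[
\int x^s\,|\dd t|\le Cx(q)^{s-\ell+1}\qquad(s\ge\ell).
\]
We have $(\Re L)X^ju=X^jf-ibW_xX^{j+1}u$, where $bW_x=O(x^{m-\ell})$ and $m-\ell\ge\ell$. Hence \eqref{eq:decay} for $(j+1,N)$ implies it for $(j,N+1)$. Induction finishes the proof, on a fixed collar that is a union of such half-curves.
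\end{proof}

\begin{Prop}\label{prop:dichotomy}
In type {\rm I}, $Lu=f$ has a flat solution near $\Gamma$ for every flat $f$. In types {\rm II} and {\rm III}, a flat solution of $Lu=0$ vanishes at all elliptic points close to $\Gamma$.
\end{Prop}

\begin{proof}
In type I, put $u=\CC(\chi f)$ at elliptic points. Let $K$ be a compact subset of a fixed thin collar. Choose $\chi_1\in\cinfty_c(U)$ equal to $1$ on $\supp\chi$, except so close to $\Gamma$ that the image of the omitted part is far from $W(K)$. By Theorem~\ref{thm:known}(3), there is a smooth $v$ with $Lv=\chi f$ near $\supp\chi_1$. Then
\[
u=\chi_1v+\CC\big(\chi f-L(\chi_1v)\big),
\]
and near $K$ the last term is a holomorphic function of $W$.

These formulas give smooth solutions of $Lu=f$. They agree at elliptic points, and hence everywhere, by following $\Re L$ as before. Integration by parts in them gives $X^ju=\CC(X^j(\chi f))$. The argument for type I above now shows that $u$ is flat.

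In types II and III, all powers of $w$ are moderate. Let $u$ be a flat solution, and put
\[
F(a)=\oint_{x=\varepsilon'}\frac{u\,\dd w}{w-a}.
\]
Its Taylor coefficients $\oint uw^{-j-1}\dd w$ at $a=0$ do not depend on the circle, and they tend to zero as the circle approaches $\Gamma$. So $F=0$ on the component of $\C\setminus w(\{x=\varepsilon'\})$ containing $0$. By Proposition~\ref{prop:W}(4), this component contains $w(q)$ for $q$ close to $\Gamma$. If $q$ is also elliptic, Stokes' theorem gives $2\pi i\,u(q)=\pm F(w(q))=0$. The contribution of an inner circle tends to zero, again by flatness and (4).
\end{proof}

\subsection{The case $m=\infty$}

\begin{Lem}\label{lem:unwind}
Suppose $m=\infty$ and $\ell<\infty$. Each side of $\Gamma$ has coordinates $(x,\theta)\in(0,\varepsilon)\times\R/\Z$, with moderate changes of coordinates in both directions, in which
\[
L=c\,(\del_x+\beta\del_\theta),\qquad |c|\asymp x^\ell,\quad\beta\text{ flat}.
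\]
Setting $\beta=0$ for $x\le0$ extends the structure smoothly and preserves {\rm(P)}.
\end{Lem}

\begin{proof}
The Taylor coefficients of $c$ are real. Successive real changes of $x$ replace the leading coefficient by its mean in $t$, and this mean is zero at orders below $\ell$. We thus reach $c=ax^\ell(1+O(x))$, with $a\ne0$ a real constant.

Let $\hat A$ be the real formal Fatou coordinate of $h$. By Borel's theorem there is a real function $\theta$ with expansion $\hat A(\hat Z)$ and with $\theta-t$ periodic. Then $L\theta$ is flat and $\theta_t=1+O(x)$. Put $\beta=L\theta/c$. An integral curve that enters $\{x\le0\}$ follows a line $\theta=\text{const}$ and does not come back, so (P) persists.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orbit}}

Assume (P) and either (1) or (2). By Lemma~\ref{lem:formal}(1) and Borel's theorem, finitely many conditions on $f$ reduce the problem to flat $f$. In case (1), apply Proposition~\ref{prop:dichotomy} on both sides. In case (2), the function $\beta$ of Lemma~\ref{lem:unwind} is real, and integrating $f/c$ from $x=0$ gives a flat solution.

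Conversely, let $L$ be solvable at $\Gamma$. Then (P) holds near $\Gamma$, and the formal cokernel has finite dimension. By Lemma~\ref{lem:formal}(2), all formal solutions are constant. In particular $\ell<\infty$.

The set of $f$ for which the equation is solvable on $\{|x|\le1/j\}$ is a continuous linear image of a Fr\'echet space. By Baire's theorem and the Open Mapping Theorem, one of these sets has finite codimension. Fix the corresponding collar.

Suppose that (1) and (2) both fail. Then $\Gamma$ has type II or III, or else $m=\infty$ and elliptic points accumulate on $\Gamma$. Choose a small closed disc $B$ of elliptic points close to $\Gamma$, inside the zone if $m<\infty$. Let $Lu=f$ on the collar, with $f$ supported in the interior of $B$. After subtracting a constant, $u$ is flat on $\Gamma$.

If $m<\infty$, Proposition~\ref{prop:dichotomy} and the identity theorem show that $u=0$ on the zone outside $B$. If $m=\infty$, extend $u$ by zero in the coordinates of Lemma~\ref{lem:unwind}. Theorem~\ref{thm:known}(2) then propagates its vanishing along an integral curve of $\Re(\del_x+\beta\del_\theta)$ up to $B$. In both cases $u$ vanishes on an annulus around $B$. Hence
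\[
\int f\,Z^j\,\dd t\wedge\dd Z=0\qquad(j\ge0),
\]
where $Z$ is a first integral near $B$. These are infinitely many independent conditions on $f$, a contradiction. \qed

\section{Surfaces satisfying condition (P)}\label{sec:P}

We now prove Theorem~\ref{thm:P}. In case (1), $\VV$ is the suspension of a minimal circle diffeomorphism $g$. Global solvability is equivalent to closedness of the range of $v\mapsto v\circ g-v$ on $\cinfty(S^1)$. By \cite{AK}, this holds exactly when the rotation number is not Liouville. In case (2), $\VV$ is tangent to a fibration over the circle, and the rational case of \cite{ADLN} applies. From now on we are in case (3).

The union of the one-dimensional orbits is compact. These orbits are leaves of a smooth line field defined near $\Sigma$, for example the major axis of the ellipse $\{\Re(e^{is}L):s\in\R\}$ in some metric. By Schwartz's theorem \cite{Sc}, each of them is closed or spirals towards closed orbits at both ends. The exceptional case of that theorem, a minimal torus, is case (1).

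A closed orbit with $m<\infty$ has no other one-dimensional orbit near it, because of the elliptic zones. If $m=\infty$ and $\ell<\infty$, all nearby one-dimensional orbits spiral towards it. Leaves close to a spiraling leaf also spiral. Consequently,
\begin{equation}\label{eq:limit}
\text{a limit of distinct closed orbits is a flat closed orbit.}
\end{equation}

\subsection{Necessity}

Suppose that $\VV$ is globally solvable and that $\Gamma$ is flat. The series $\hat Z$ is real and periodic, so $\Gamma$ has a real defining function $\rho$ with $L\rho$ flat. For a cutoff $\chi$, we have $L(\rho\,\chi(\rho/\delta))\to0$ as $\delta\to0$. Lemma~\ref{lem:FA}(1) gives a solution $H$ with $\dd H\neq0$ along $\Gamma$.

After normalization, $H=\xi+i\psi(\xi,t)$ near $\Gamma$, with $(\xi,t)$ coordinates. The structure is spanned by $(1+i\psi_\xi)\del_t-i\psi_t\del_\xi$. By (P), $\psi$ is monotone in $t$. It is also periodic, so $\psi_t=0$. Hence all orbits near $\Gamma$ are closed and flat. By \eqref{eq:limit}, the union of the flat closed orbits is open and closed. This puts us in case (2), a contradiction.

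\subsection{Sufficiency}

Suppose there is no flat closed orbit. By \eqref{eq:limit}, the closed orbits are finite in number. By Lemmas~\ref{lem:FA} and~\ref{lem:jets}, it suffices to control $\|u\|_k$ when $u$ vanishes near them.

Let $F$ be the union of the closed orbits with $m<\infty$. If there is no closed orbit at all, let $F$ be one elliptic point. By Proposition~\ref{prop:estimate}, or by ellipticity, $\chi u$ is controlled in every norm, for a suitable cutoff $\chi$ equal to $1$ near $F$.

Remove $F$, cut $\Omega$ along the remaining closed orbits, and extend each of their sides as in Lemma~\ref{lem:unwind}. The resulting surface satisfies (P). It has no compact component, so its structure is spanned by a global vector field. The function $(1-\chi)u$, extended by zero, is supported in a fixed compact set $K$ that avoids the added regions $\{x<0\}$.

Every one-dimensional orbit enters one of these regions. An open orbit contained in $K$ would have a non-empty boundary made of one-dimensional orbits in $K$. Thus $K$ contains no orbit, and Theorem~\ref{thm:known}(3) controls $(1-\chi)u$ in the new coordinates. Moderate changes of coordinates affect the norms of functions vanishing near $x=0$ only by a finite loss of derivatives. This completes the proof. \qed

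\section{The analytic case: local estimates}\label{sec:local}

From here on we are in the setting of Theorem~\ref{thm:analytic}. If $n\ge2$, put $\Gamma=\emptyset$. If $n=1$, let $\Gamma$ be the union of the one-dimensional orbits. It is a proper analytic subset, and hence a finite union of closed orbits, each with $m<\infty$. Condition \eqref{eq:I} holds off $\Gamma$, since a non-discrete fiber of $Z=\xi+i\psi(\xi,t)$ contains an integral curve of $\VV$.

By \eqref{eq:I}, every $p\in E$ is isolated in its fiber. Otherwise $p$ would be a limit of elliptic points of that fiber, and $Z$ would be open at $p$.

We use standard facts about bounded subanalytic sets and maps \cite{vdD,DM}: triviality, existence of sections, conic structure, uniform finiteness and the \L ojasiewicz inequality.

\subsection{Necessity of (C)}\label{sec:necessity}

Assume that $\VV$ is globally solvable, and let $p\in E$. Choose a closed ball $B$ around $p$ and an analytic first integral $Z$ on it, with $Z^{-1}(0)=\{p\}$ and $0\in\del Z(B)$. Let $\chi$ be supported in the interior of $B$ and equal to $1$ near $p$. For $a\notin Z(B)$, put
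\[
u_a=1-\chi\,\frac{a}{a-Z}.
\]
Then $\dd'u_a\to0$ as $a\to0$. By Lemma~\ref{lem:FA}(1), there are solutions $H=u_a+e_a$ with $e_a\to0$ in $\cinfty(\Omega)$. We may assume $e_a(p)=0$.

Near $p$ the function $e_a$ is a solution, so its Taylor series is a power series in $Z$. The \L ojasiewicz inequality then gives $|e_a|\le o(1)|Z|$ on $B$. Where $\chi=1$, we have $|u_a|=|Z|/|Z-a|\ge|Z|/C$. Elsewhere, $u_a\to1$ uniformly. Also $\dd u_a(p)=-\dd Z/a$. So $H$ satisfies \eqref{eq:C} for small $a$.

\subsection{The structure near $E$}

We assume \eqref{eq:C} for the rest of the paper. A closed orbit is \emph{folded} if it meets $\overline E$. A \emph{boundary point} is either a point of $E$ or one of the two sides of a folded orbit.

\begin{Lem}\label{lem:sector}
The set $E$ is closed in $\Omega\setminus\Gamma$, and {\rm(P)} holds near each closed orbit that is not folded.

Each boundary point $\theta$ has a neighborhood $T$ (one-sided, for a side of an orbit) with an analytic first integral $Z$ vanishing exactly on $\theta$. On $T\setminus\theta$ there is a branch of $\log Z$ with bounded imaginary part. Put $z=Z^{1/M}$, where $M$ is a large integer; $M=1$ is also allowed when $\theta\in E$. Then:
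\begin{enumerate}
\item $z$ maps $T$ properly into a disc, and its image $K$ is a closed sector of the disc, bounded by two subanalytic arcs;
\item $E\cap T\setminus\theta=z^{-1}(\del K\setminus0)$, and $z$ is injective on this set;
\item every global solution is, on $T$, a continuous function of $z$ that is holomorphic in the interior $K^\circ$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $p\notin\Gamma$. By the Baouendi--Treves theorem, all solutions are functions of $Z$ on a small closed ball $B$ around $p$. By \eqref{eq:C}, a point $q\in E$ near $p$ is alone in its fiber in $B$. By compactness, $Z(q)\in\del Z(B)$. If $p\notin E$, this is impossible for $q$ close to $p$. So $E$ is closed off $\Gamma$.

If $p\in E$, take $T=B\cap\{|Z|<\varepsilon\}$. We have just proved (2) and (3) for $M=1$. The set $K$ is the closure of its interior and is not a neighborhood of $0$. The set $K\setminus0$ is connected near $0$, because a punctured ball is connected. Conic structure gives (1), and with it the logarithm.

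Now consider a side of a closed orbit. Lift it to $t\in I=[-3,3]$, and take an analytic first integral $Z$ vanishing on $x=0$. Write
\[
\tau=\log Z=\xi+i\psi(\xi,t).
\]
Here $(\xi,t)$ are coordinates, $\psi$ is bounded, and $\psi_\xi\to0$ as $\xi\to-\infty$. The Baouendi--Treves formula applies on all of $I$ at once. Indeed, use the kernel $e^{-k(\tau-\tau')^2}$ and a cutoff in $\xi'$ whose width is large compared with $\sup|\psi|$. Then $\Re(\tau-\tau')^2>0$ wherever the cutoff is differentiated. So solutions are continuous functions of $\tau$, holomorphic in the interior of its image.

Each $\psi(\xi,\cdot)$ is analytic and non-constant, and its local extrema are the lifts of points of $E$. If there are none near the orbit, then $b$ has one sign on that side. This gives (P) near orbits that are not folded.

Otherwise $E$ contains an arc tending to the orbit. Let $\gamma$ be a short lift of it, ending in $\{0\}\times[0,1]$. Say $\psi_t$ changes from positive to negative across $\gamma$. The same is then true for the translates of $\gamma$. By \eqref{eq:C}, the value of $\tau$ at a point of $\gamma$ is taken only at lifts of that point, and hence only at local maxima of $\psi(\xi,\cdot)$. By the intermediate value theorem, these are global maxima on $I$.

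The same applies to the translate of $\gamma$ by one period. So the points of the two arcs with equal $\xi$ have equal $\tau$, and they are lifts of the same point. Thus $\tau(x,t+1)=\tau(x,t)$ on $\gamma$. The left side is a holomorphic function of $\tau$, so the identity holds everywhere. That is, $\lambda=0$ and $h=\mathrm{id}$.

Hence $\psi$ is periodic in $t$ on both sides of the orbit. By \eqref{eq:C}, it has exactly one local maximum and one local minimum on each circle $\xi=\text{const}$. This gives (1)--(3) for large $M$.
\end{proof}

A point of $E$ is \emph{regular} if, near it, $E$ is an analytic arc on which $Z$ is an immersion. There we take $z=Z$. The other boundary points are called \emph{vertices}. By the lemma and compactness, there are finitely many. At a vertex we take $M$ so large that $K\subset\{|\arg z|\le\pi/8\}$.

For $p\notin E\cup\Gamma$ we also take $z=Z$, with $Z(p)=0$, and $T=B\cap\{|Z|<\varepsilon\}$. By \eqref{eq:I}, the small closed ball $B$ can be chosen so that $Z|_{\del B}$ is a submersion along $Z^{-1}(0)$. For small $\varepsilon$, the map $z$ is then proper and open from $T$ onto a disc. In all cases we rescale so that the disc is the unit disc $D$.

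\subsection{Sections of a first integral}

\begin{Lem}\label{lem:sections}
After shrinking $D$, there is a finite union $\Delta\supset\del z(T)$ of subanalytic arcs from $0$ to $\del D$, dividing $D$ into sectors. Over each sector in $z(T)$ there are finitely many analytic, subanalytic sections $\sigma$ of $z$, continuous up to the boundary except at $0$. They have the following properties.
\begin{enumerate}
\item Each component of a fiber over a sector meets one of the sections. Two points in the same component of any fiber are joined in it by a path of bounded length.
\item Suppose an arc $\gamma\subset\Delta$ separates two sectors in $z(T)$. Each section $\sigma$ on one side has a continuation $\sigma'$ on the other: $\sigma(y)$ and $\sigma'(y)$ lie in the same fiber component for all $y\in\gamma\setminus0$.
\item Let $\varpi$ be the sum of the measures $|D\sigma|\,\dd A$ and arc length on $\Delta$. A disc of radius $s$ has $\varpi$-measure at most $Cs$, and
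\[
\int\frac{\dd\varpi(z)}{|z-y|}\le C\Lambda(y),\qquad \Lambda(y)=1+|\log\dist(y,\Delta)| .
\]
All powers of $\Lambda\circ z$ are integrable on $T$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose $\Delta$, with at least two arcs, so that $z$ is trivial over each arc and each sector. Call the components of their preimages \emph{edges} and \emph{sheets}. Choose one subanalytic section in each sheet, and refine $\Delta$ to make the sections analytic. They extend continuously to all but finitely many boundary points, which we remove by shrinking $D$. Paths in the fibers can be chosen in a subanalytic family, and so have bounded length. This gives (1).

For (2), $\sigma(\gamma\setminus0)$ lies in one edge. Since $z$ is open there, $\sigma(y)$ lies in the closure of a sheet $Q$ on the other side. The set $\overline Q\cap z^{-1}(y)$ is a decreasing intersection of compact connected sets. So it is connected, and it contains the limit of the section $\sigma'$ of $Q$. By continuity, $\sigma'$ maps all of $\gamma\setminus0$ into the same edge.

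For (3), the coordinates of $\sigma$ have a bounded number of monotone pieces on each line. They therefore have uniformly bounded variation on lines, which gives the first bound. Also $|D\sigma|\le C\dist(\cdot,\Delta)^{-C}$. Summing over dyadic annuli about $y$, down to a high power of $\dist(y,\Delta)$, gives the second bound. Finally, $\dist(z,\Delta)$ is a subanalytic function on $T$ with nowhere dense zero set, so its logarithm lies in every $L^p$, $p<\infty$.
\end{proof}

Complete $\dd z$ to a coframe by coordinate forms $\dd t_1,\dots,\dd t_n$, and let $X,L_1,\dots,L_n$ be the dual frame. These fields commute, and the $L_i$ span $\VV$. At a vertex, they are defined off $z^{-1}(0)$.

Let $\sigma$ be a piecewise section obtained by successive continuations. For a smooth function $v$, put $g_j=(X^jv)\circ\sigma$. As currents,
\begin{equation}\label{eq:dg}
\dd g_j=g_{j+1}\,\dd z+\eta_j,\qquad |\eta_j|\le C\max_i\sup|X^jL_iv|\;\varpi .
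\end{equation}
The jumps across $\Delta$ are included in $\eta_j$. They are bounded by integrating $\dd X^jv$ along paths in the fibers. In the same way, if $\sigma$ passes through the fiber component of $q$, then $X^jv(q)-g_j(z(q))$ is bounded by a multiple of $\max_i\sup|X^jL_iv|$.

Fix a radial cutoff $\chi\in\cinfty_c(D)$ equal to $1$ for $|z|\le3/4$, and let $T'=T\cap\{|z|<1/2\}$.

\begin{Prop}\label{prop:open}
Near each $p\notin E\cup\Gamma$, the norm $\|u\|_k$ is controlled for every $k$.
\end{Prop}

\begin{proof}
Let $q\in T'$ with $y=z(q)\notin\Delta$. Write $y=e^{\tau_0}$, with $|\Im\tau_0|\le\pi$. Start from a section through the fiber component of $q$, and continue it indefinitely in both directions around $0$. This defines bounded functions $g_j=(X^ju)\circ\sigma$ on the half-plane $\Re\tau<0$, where $z=e^\tau$. Use the kernel
\[
k(\tau)=\frac{(\tau_0-1)^2}{(\tau-\tau_0)(\tau-1)^2}.
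\]
It decays like $|\tau|^{-3}$, so Stokes' theorem gives
\[
-2\pi i\,g_j(\tau_0)=\int\chi k\,\eta_j\wedge\dd\tau+\int g_jk\,\dd\chi\wedge\dd\tau .
\]
By Lemma~\ref{lem:sections}(3), $\eta_j\wedge\dd\tau$ has controlled mass on each unit square, and the first integral is at most a controlled multiple of $\Lambda(y)^2$.

The second integral is over a vertical strip away from $\tau_0$. There we integrate by parts $j$ times using \eqref{eq:dg}, until only $g_0$ and the $\eta_i$ remain. This gives the same bound. Hence $\|X^ju\|_{L^1(T')}$ is controlled for every $j$. All other derivatives of $u$ are derivatives of $\dd'u$, and Sobolev embedding concludes the proof.
\end{proof}

At a boundary point, we regard functions on $E$ as functions on $\del K$. Put
\[
Iv(y)=\frac1{2\pi i}\int_{\del K}\frac{\chi v\,\dd z}{z-y},\qquad y\in K^\circ .
\]

\begin{Prop}\label{prop:boundary}
At a regular point, let $v=u$. At a vertex, suppose that $u$ vanishes near $z^{-1}(0)$, and let $v=z^{-s}u$, with $s\ge0$ an integer. Then, for all $j$, the quantities
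\[
\|X^j(v-Iv\circ z)\|_{L^1(T')}\qquad\text{and}\qquad\Big|\int_{\del K}\chi v\,\dd z\Big|
\]
are controlled.
\end{Prop}

\begin{proof}
At a vertex, Taylor's formula and the \L ojasiewicz inequality show that every derivative of $X^jL_iv$ is $O(|z|^N)$ for all $N$, with a controlled constant. So in both cases $|\eta_j|$ is at most a controlled multiple of $\varpi$.

Given $q\in T'$ with $y=z(q)\notin\Delta$, continue a section through its fiber component to all of $K$. By Lemma~\ref{lem:sector}(2), its boundary values parametrize $E$. On $\del K$ we have
\[
\dd g_j=(g_{j+1}+a_j)\,\dd z,
\]
where $a_j\,\dd z$ is the restriction to $E$ of $\sum_iX^jL_iv\,\dd t_i$. All derivatives of $a_j$ along $\del K$ are controlled. At a vertex, this is because the derivatives of the parametrization of $E$ grow at most like powers of $1/|z|$.

Let $\phi$ be smooth and supported in a fixed compact subset of $D\setminus0$. Then
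\begin{equation}\label{eq:weak}
\int_{\del K}g_j\phi\,\dd z\quad\text{and}\quad\int_Kg_j\phi\,\dd A\quad\text{are controlled.}
\end{equation}
This follows by induction on $j$, integrating by parts on $\del K$ and, with \eqref{eq:dg}, on $K$.

Put $I_j(y)=\int_{\del K}\chi g_j\,\dd z/(z-y)$. Stokes' theorem on $K$, and integration by parts on $\del K$, give
\begin{align*}
I_j(y)-2\pi i\,g_j(y)&=\int_K\frac{(\chi\eta_j+g_j\,\dd\chi)\wedge\dd z}{z-y},\\
I_j'(y)-I_{j+1}(y)&=\int_{\del K}\frac{\chi a_j\,\dd z+g_j\,\dd\chi}{z-y}.
\end{align*}
For $|y|<1/2$, the first right side is at most a controlled multiple of $\Lambda(y)$. All $y$-derivatives of the second right side are controlled. For the term with $\dd\chi$ this is \eqref{eq:weak}. For the other, the derivatives pass to the density, and the Cauchy integral of a $C^1$ density vanishing at the ends of a $C^1$ arc is bounded.

Therefore $I_0^{(j)}-I_j$ is controlled, and the $L^1$ bound follows. The last assertion is Stokes' theorem for $\chi g_0\,\dd z$.
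\end{proof}

\section{The analytic case: the Riemann surface of the solutions}\label{sec:surface}

If $E=\emptyset$, then Propositions~\ref{prop:estimate} and~\ref{prop:open} control $\|u\|_k$ on all of $\Omega$, and $\VV$ is globally solvable. We now assume $E\ne\emptyset$ and \eqref{eq:C}.

\subsection{Interior points}

Call a closed orbit \emph{transparent} if it is not folded, has $m=1$, and has holonomy of finite order $d$. In that case we can choose $Z$ with $Z(x,t+1)=e^\lambda Z(x,t)$, where $\lambda=2\pi ia/d$ for an integer $a\ne0$.

On each side, $\arg Z$ is strictly monotone along the circles $|Z|=\text{const}$. So $Z^{d/|a|}$ maps that side homeomorphically onto a punctured disc. A solution is a bounded holomorphic function of it, and hence a convergent Puiseux series in $Z$. By smoothness, this is the Taylor series of the solution, which is a series in $Z^d$ common to both sides. Thus all solutions are holomorphic functions of $Z^d$ near the orbit.

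Remove from $\Omega$ the closed orbits that are not transparent. Let $\Omega_1$ be the union of the remaining components that meet $E$. Each component of $\Omega_1\setminus E$ accumulates at some $p\in E$. By the identity theorem, $H_p$ is nowhere locally constant on that component.

It follows that \emph{a closed orbit which bounds $\Omega_1$, and is neither folded nor transparent, has type} I. Indeed, its formal solutions are constant by Lemma~\ref{lem:formal}. In types II and III, Proposition~\ref{prop:dichotomy} would then make every solution constant near it. On a side of type I, the map $w=e^{2\pi iW}$ is open and elliptic points are dense. By Proposition~\ref{prop:W}, it is a homeomorphism onto a punctured neighborhood of $0$. We call such a side a \emph{puncture}.

Let $\Omega^*$ be the compact space obtained from $\Omega_1$ by collapsing each transparent orbit to a point, and adding one point for each puncture and each side of a folded orbit. Solutions are continuous on $\Omega^*$. Its points other than boundary points will be called \emph{interior}. Near each interior point there is an open map $z$ to a disc, namely $Z$, $Z^d$ or $w$. All solutions are holomorphic functions of $z$, and not all of them are constant.

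Following \cite{Ro}, call two interior points $q,q'$ equivalent if there are non-constant holomorphic germs $\rho,\rho'$, with $\rho(0)=z(q)$ and $\rho'(0)=z'(q')$, along which every solution has the same pullback.

To describe this relation locally, choose a coordinate $s$ in which some solution equals $\text{const}+s^k$. The $k$-th roots of unity that leave all solutions invariant form a group, of some order $e$. Two nearby points are equivalent exactly when they have the same value of $s^e$.

The relation is clearly open. It is also closed. Indeed, the analytic set of pairs $(z,z')$ at which all solutions agree has positive dimension at any limit of equivalent pairs, and a branch of it supplies $\rho,\rho'$. So the quotient is a Riemann surface $Y^\circ$, and the projection $\pi$ is open and holomorphic in $z$.

\subsection{The boundary}

At a boundary point $\theta$, Lemma~\ref{lem:sector}(3) gives a holomorphic map $\iota:K^\circ\to Y^\circ$ with $\pi=\iota\circ z$ on $T$.

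\begin{Lem}\label{lem:chart}
If $T$ is small, then $\pi^{-1}(\iota(y))=T\cap z^{-1}(y)$ for all $y\in K^\circ$.
\end{Lem}

\begin{proof}
First let $\theta$ be regular. Write $H_\theta=G(z)$. Then $G'(z)\to XH_\theta(\theta)\ne0$ as $z\to0$, and $\del K$ is smooth. So $G$ is injective near $0$. If $\pi(q)=\iota(y)$ with $y$ small, then $H_\theta(q)$ is small, and hence $q$ is close to $\theta$. Therefore $q\in T$ and $z(q)=y$.

Now let $\theta$ be a vertex, and let $R\subset K^\circ$ be the set where the assertion fails. It is open, because $\pi$ is open. Fix a solution $G(z)$ that is not constant on $K$. Let $N\subset K^\circ$ be the discrete set where $G'=0$, or where $G$ takes one of the values of this solution at the vertices.

We claim that $R\setminus N$ is closed in $K^\circ\setminus N$. Let $y_j\to y\notin N$, with $\pi(q_j)=\iota(y_j)$ and $q_j\notin T\cap z^{-1}(y_j)$. We may assume $q_j\to q\in\Omega^*$. Every solution takes the same value at $q$ as over $y$. So $q$ is not a vertex, by the choice of $N$, and $q\notin E$, by \eqref{eq:C}. Thus $q$ is interior and $\pi(q)=\iota(y)$. If $q$ were in $T\cap z^{-1}(y)$, then $G'(y)\ne0$ would force $z(q_j)=y_j$ for large $j$. Hence $y\in R$, as claimed.

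By the first case, $R$ avoids a neighborhood of each regular point of $\del K$. Since $K^\circ\setminus N$ is connected, $R\subset N$. Being open, $R$ is empty.
\end{proof}

Let $Y$ be $Y^\circ$ with the boundary points added. By Lemma~\ref{lem:chart}, the neighborhoods $T$ are saturated and their quotients are the sectors $K$. Hence $Y$ is a compact surface with boundary, and the sectors are charts. Its boundary is piecewise analytic.

The transition maps near regular points are changes of analytic first integral, and so extend holomorphically across the boundary. Attaching thin outer collars embeds $Y$ in a Riemann surface $S$ without compact components, in which each $z$ extends to a chart. On $S$, the Weierstrass and interpolation theorems hold. There is also a Cauchy kernel $\omega(y',y)$ on each component \cite{BS}. It is a $1$-form in $y'$, holomorphic off the diagonal, with a simple pole of residue $1$ on it.

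If $\Gamma=\emptyset$, we can carry out the same construction with $z=Z$ at every vertex. This gives condition (3) of Theorem~\ref{thm:analytic}. Conversely, (3) gives \eqref{eq:C}: compose $\pi$ with a holomorphic function whose only zero is a simple zero at $\pi(p)$.

\subsection{Solutions with prescribed Taylor series}

For each vertex or puncture $\theta$, choose $g_\theta\in\mathcal O(S)$ whose only zero is a simple zero at $\pi(\theta)$. At a vertex, normalize $g_\theta=z+O(z^2)$. Then $e^{-\varepsilon/g_\theta}$ is bounded on $Y$, uniformly for $0<\varepsilon\le1$, and it is flat at $\theta$.

Let $G$ be holomorphic on $Y^\circ$, smooth up to the regular boundary points, and zero at the punctures. Suppose that at each vertex it is holomorphic in the sector $|\arg z|<\pi/4$ near $0$, and asymptotic there to a polynomial in $Z=z^M$. Suppose also that this polynomial is the same for the two sides of each folded orbit. Then $G\circ\pi$, extended by zero to the components outside $\Omega_1$, is a smooth solution on $\Omega$. This follows from Cauchy's estimates at the vertices, and from the flatness of $w$ at the punctures.

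\begin{Lem}\label{lem:ritt}
Prescribe such polynomials $P_\theta(Z)$ at the vertices, with $P_\theta(0)=0$. There are global solutions with these Taylor series and arbitrarily small sup norm.
\end{Lem}

\begin{proof}
For a vertex $\theta$, let $\Phi_\theta$ be the product of $e^{-1/g_{\theta'}}$ over the other vertices and of $g_{\theta'}$ over the punctures. Expand $P_\theta/\Phi_\theta=\sum_{j\ge1}c_jg_\theta^j$ at $\theta$, and form the Borel--Ritt sum
\[
\Phi_\theta\sum_{j\ge1}c_jg_\theta^j\big(1-e^{-\varepsilon_j/g_\theta}\big).
\]
On $Y$, and on a slightly larger sector at $\theta$, we have $|1-e^{-\varepsilon/g_\theta}|\le C\varepsilon/|g_\theta|$. For small enough $\varepsilon_j$, the sum is therefore as small as we wish. It is asymptotic to $P_\theta$ at $\theta$, and flat at the other vertices. Now add over $\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:analytic}}

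It remains to prove that \eqref{eq:C} implies global solvability. Fix $k$. By Lemma~\ref{lem:FA}, we must control the $C^k$ distance from $u$ to the solutions.

\emph{Reduction.} It suffices to treat functions vanishing near the vertices. Indeed, suppose that the estimate holds for them, with some $r$, and let $N>\max(k,r+1)$. For general $u$, at each vertex put
\[
P_\theta(Z)=\sum_{1\le j\le N}X_Z^ju(p)\,Z^j/j!\,.
\]
Here $X_Z$ is the field dual to $\dd Z$, and $p$ is the vertex itself or a fixed point of the folded orbit.

Subtract from $u$ a solution with these Taylor series and sup norm at most $\|u\|_0$. The $N$-jet of the difference at the vertices is controlled. On a folded orbit this follows by integrating $LX_Z^ju=X_Z^jLu$ along it. Subtract this jet, multiplied by a cutoff. The remainder is a $C^N$ limit of functions vanishing near the vertices, so the estimate applies to it.

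\emph{The projection.} Let $u$ vanish near the vertices, and put
\[
F(y)=\frac1{2\pi i}\int_{\del Y}u\,\omega(\cdot,y),\qquad y\in Y^\circ .
\]
This function is smooth up to the regular boundary points, and holomorphic in a full neighborhood of each vertex. On compact subsets of $Y^\circ$ it is bounded by $C\|u\|_0$.

In each boundary chart, $F-Iu$ is holomorphic and bounded by $C\|u\|_0$ on a fixed neighborhood of $K\cap\{|z|\le1/2\}$. Fix a large integer $s$. At a vertex, use
\[
\frac1{z-y}=\sum_{i<s}\frac{y^i}{z^{i+1}}+\frac{y^s}{z^s(z-y)}
\]
and the last assertion of Proposition~\ref{prop:boundary}. We obtain
\begin{equation}\label{eq:F}
F=z^sI(z^{-s}u)+R,
\end{equation}
where $R$ is holomorphic and controlled on that fixed neighborhood.

In particular, the Taylor coefficients of $F$ of order less than $s$ at the vertices are controlled. So are its values at the punctures. Choose $G$ in a fixed finite-dimensional subspace of $\mathcal O(S)$, with the same coefficients and values and with controlled norm. Put
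\[
H=(F-G)\circ\pi ,
\]
extended by zero. It solves $\dd'H=0$, and it is smooth except at the vertices, where it vanishes like $z^s$.

\emph{The estimate.} Near a vertex, with $v=z^{-s}u$, formula \eqref{eq:F} gives
\[
u-H=z^s(v-Iv)-(R-G).
\]
The last term is controlled, holomorphic in $z$, and divisible by $z^s$. Since $X_Z=M^{-1}z^{1-M}X$, Proposition~\ref{prop:boundary} shows that $\|X_Z^j(u-H)\|_{L^1(T')}$ is controlled for $j<s/M$. We also have $\dd'(u-H)=\dd'u$. For $s$ large in terms of $k$, Sobolev embedding therefore controls $\|u-H\|_k$ near the vertex. At a folded orbit, we apply it to both sides together.

The same argument, with $v=u$, applies near the regular points of $E$. Away from $\overline E$, the sup norm of $H$ is controlled. There we apply Propositions~\ref{prop:estimate} and~\ref{prop:open} to $u-H$. By compactness, $\|u-H\|_k$ is controlled on $\Omega$.

Finally, multiply $H$ by the product of $e^{-\varepsilon/(g_\theta\circ\pi)}$ over the vertices. The result is a smooth global solution. By Cauchy's estimates, it converges to $H$ in $C^k$ as $\varepsilon\to0$, because $s>Mk$. Hence the $C^k$ distance from $u$ to $\ker\dd'$ is controlled, and $\VV$ is globally solvable. \qed

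\end{document}
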